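\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The dissipative phase lag of a rocking ratchet: swinging vs winding at strong driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Current reversals in a bi-harmonically driven ratchet have been attributed to a dissipation-induced phase lag that varies with the driving strength. In this work we prove this mechanism, and determine the lag, for a strong fundamental and a weaker second harmonic. For any depth of the potential, and for almost every friction and noise, the lag is a staircase function of the drive, with steps of $\pm\pi$ whose position, width and profile are explicit. Each step reverses the current, although the amplitude of the current-phase curve never vanishes. The lag swings back and forth at weak friction, and winds without bound at strong friction above a noise threshold.
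\end{abstract}

\maketitle

A force with zero average can transport Brownian particles along a periodic potential, provided that it breaks the symmetries relating opposite directions of motion \cite{reimann,rmp}. When the potential is symmetric, the simplest such force consists of two harmonics with a relative phase $\phi$. The current then typically follows a curve $v_{\rm max}\sin(\phi-\phi_0)$. Symmetry fixes the lag $\phi_0$ at $0$ in the Hamiltonian limit and at $\pi/2$ in the overdamped limit, and leaves it free in between \cite{flach,yevt,super,gommers}.

Cubero, Lebedev and Renzoni \cite{clr} found, in simulations and with cold atoms, that $\phi_0$ changes with the driving strength while $v_{\rm max}$ stays nonzero. They thereby identified a class of current reversals caused by dissipation-induced symmetry breaking. A similar effect occurs as a function of frequency \cite{wick}. Cuesta, Quintero and Alvarez-Nodarse \cite{cuesta} showed that an amplitude-dependent lag is the default form allowed by time-shift invariance. Their coefficients are undetermined, however, and were fitted to the data. To our knowledge, it has not been shown from the equation of motion that the lag turns repeatedly while $v_{\rm max}$ avoids zero.

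Here we prove that it does so at strong driving, and we obtain the law that it obeys. The potential is not assumed to be shallow. We first derive the law for finite mass and friction. We then evaluate it for weak and for strong friction, and compare it with the overdamped limit.

The model is that of Ref.~\cite{clr},
\begin{align}
m\ddot x&=-\alpha\dot x+U_0k\sin 2kx+F(t)+\xi(t),\\
F(t)&=F_0[A\cos\omega t+B\cos(2\omega t+\phi)],
\end{align}
with $\langle\xi(t)\xi(t')\rangle=2D\delta(t-t')$ and $F_0,A,B>0$. We measure time in units of $1/\omega$ and length in units of $1/2k$. The depth, friction and noise are then described by
\[
u=\frac{2k^2U_0}{m\omega^2},\qquad \gamma=\frac{\alpha}{m\omega},\qquad d=\frac{4k^2D}{\alpha^2\omega},
\]
and $T=\gamma d$ is the temperature. After a shift of the time origin, the periodic response of a free particle is
\begin{equation}
X(t)=a[\cos t-\epsilon\cos(2t+\psi)],\qquad \psi=\phi-\phi_*,
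\end{equation}
where
\begin{gather*}
a=\frac{2kF_0A}{m\omega^2\sqrt{1+\gamma^2}},\qquad
\epsilon=\frac{B}{2A}\sqrt{\frac{1+\gamma^2}{4+\gamma^2}},\\
\phi_*=2\arctan\gamma-\arctan(\gamma/2)\in(0,\pi/2).
\end{gather*}
The same angle $\phi_*$ appears for a weakly driven relativistic particle \cite{rel}. As in the experiments, we define the amplitude and the lag by the least-squares fit of the current $v$ over all phases,
\begin{equation}
v_{\rm fit}=v_s\sin\psi+v_c\cos\psi=v_{\rm max}\sin(\phi-\phi_0),
\end{equation}
with $v_{\rm max}\ge0$.

The law involves three numbers that depend only on $\gamma$ and $d$. Let $G(\tau)=(1-e^{-\gamma\tau})/\gamma$ for $\tau>0$, and $G=0$ otherwise. Let $Q(\tau)=d[|\tau|-G(|\tau|)]$ and $K=Ge^{-Q}$, and write $G_n=G(n\pi)$, $Q_n=Q(n\pi)$. With $e_r$ the elementary symmetric polynomial of degree $r$, define
\begin{align}
\Lambda&=-\sum_{n=1,3,\dots}K'(n\pi),\\
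S_j&=\sum_{l,n\in\mathbb Z}c_{ln}(-1)^{j(l+n)}H_{ln},\label{S}
\end{align}
where $c_{ln}=3+(-1)^l+(-1)^n$ and
\begin{multline*}
H_{ln}=e^{Q_{l-n}-2Q_l-2Q_n}\\
\times e_2(-G_l-G_n,\,2G_{-l}-G_{n-l},\,2G_{-n}-G_{l-n}).
\end{multline*}
Only the parity of $j$ matters in $S_j$.

Our main result is the following. Fix $u,\gamma,d>0$, and let $a\to\infty$ with $0<\epsilon=O(a^{-4/5})$. Let $a_j=\pi/4+j\pi/2$ be the zero of $\cos2a$ closest to $a$. Then, uniformly in $\epsilon$ and $\phi$,
\begin{align}
v_s&=-\frac{4u^2\Lambda}{\gamma}\frac{\epsilon}{a}\cos2a+o(\epsilon a^{-3/2}),\label{vs}\\
v_c&=-\sqrt{\frac\pi8}\frac{u^4}{\gamma}\frac{\epsilon}{a^{5/2}}
\left[S_j+o(1)+O(\sqrt a\,|\cos2a|)\right],\label{vc}\\
v&=v_{\rm fit}+O(\epsilon^3\ln a+\epsilon a^{-3}).\label{fit}
\end{align}
The product $\Lambda S_0S_1$ is nonzero outside a closed set of $(\gamma,d)$ of measure zero. Whenever it is nonzero, the following hold for large $a$.

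(i) The amplitude never vanishes: $v_{\rm max}\ge c\,\epsilon a^{-5/2}$ with $c>0$.

(ii) The lag is a staircase. For a suitable $\delta>0$, it equals $\phi_*+O(1/a)$ modulo $\pi$ outside the windows $|a-a_j|\le\delta a_j^{-1/2}$. Across the $j$th window it changes by $-\pi\,{\rm sgn}\,w_j+O(1/a)$, where
\begin{equation}
w_j=(-1)^j\frac{\sqrt{2\pi}\,u^2S_j}{32\Lambda\,a_j^{3/2}}.\label{w}
\end{equation}
The step has a centre $a_j^*(\epsilon)=a_j+o(a_j^{-1/2})$, and for $a-a_j^*=O(w_j)$ its profile is
\begin{equation}
\cot(\phi_0-\phi_*)=(a-a_j^*)/w_j+o(1).\label{profile}
\end{equation}

(iii) For every fixed $\phi\ne\phi_*$ modulo $\pi$, and in particular for $\phi=\pi/2$, the current reverses at each step. If $\epsilon=O(a^{-4/3})$, then $v=v_{\rm max}[\sin(\phi-\phi_0)+o(1)]$ everywhere, including inside the steps.

The range of $\epsilon$ includes increasing the fundamental at a fixed amplitude of the second harmonic, which gives infinitely many steps. At a fixed small ratio $B/A$ it covers a number of steps of order $(A/B)^{5/4}$.

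The derivation combines two known ideas: the expansion in powers of a cosine potential as a sum over charges \cite{fz}, and the picture of a strongly shaken lattice as a sequence of kicks \cite{gsz}. Here the expansion is controlled by $1/a$ instead of the depth. We also have to go beyond instantaneous kicks, because these make $v_s$ and $v_c$ vanish together at $a_j$.

We begin with the steady state. In terms of $y=x-X$ and $p=\dot y$, the generator of the motion is $L_0+L_1(t)$, with
\[
L_0=p\partial_y-\gamma p\partial_p+\gamma T\partial_p^2,\qquad L_1=u\sin(y+X)\partial_p .
\]
We use Harris' theorem in the following form \cite{hairer}. Suppose that a Markov kernel $\mathcal P$ satisfies $\mathcal PV\le bV+C$, with $V\ge1$ and $b<1$. Suppose also that on each set $V\le R$ any two transition laws overlap by at least a fixed positive mass. Then there is a unique invariant law $\Pi$, and $|\mathcal P^ng-\Pi g|\le C'b'^nV$ for $|g|\le V$, where $C'$ and $b'<1$ depend only on the preceding constants.

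We apply it to the one-period kernel $\mathcal P_X$, with $y$ taken modulo $2\pi$ and $V=(1+p^2)^r$ for any $r\ge1$. The force in $L_1$ is bounded by $u$, so the first hypothesis holds uniformly in $X$. By Girsanov's formula, the transition law has a density $Z$ with respect to the free one, and the free mean of $1/Z$ is at most a constant $C$ independent of $X$. Two free laws, being nondegenerate Gaussians, overlap by some $\alpha_R>0$. Discarding the sets $Z<z$ shows that the true laws overlap by at least $z(\alpha_R-2Cz)$, which is positive for small $z$. The second hypothesis thus also holds uniformly.

The Girsanov and Cauchy--Schwarz inequalities further give $|(\mathcal P_X-\mathcal P_Y)g|\le C\|X-Y\|_\infty V$. Since $\Pi_X-\Pi_Y=\sum_{n\ge0}\Pi_X(\mathcal P_X-\mathcal P_Y)\mathcal P_Y^n$, steady-state averages over a period obey
\begin{equation}
|\langle g\rangle_X-\langle g\rangle_Y|\le C\|X-Y\|_\infty,\qquad |g|\le V.\label{lip}
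\end{equation}
In particular, the current $v=\langle p\rangle=\langle g_1\rangle$, with $g_1=(u/\gamma)\sin(y+X)$, is continuous in $a$, $\epsilon$ and $\phi$.

We now expand the current with an exact remainder. Let $\bar g(t)$ be the average of $g$ in the free equilibrium, and set $\mathcal Rg(t)=\int_0^\infty e^{\tau L_0}(g-\bar g)(t+\tau)\,d\tau$. Then $(\partial_t+L_0)\mathcal Rg=\bar g-g$. Since $\langle(\partial_t+L_0+L_1)\mathcal Rg\rangle=0$, we have $\langle g\rangle=\langle\bar g\rangle+\langle L_1\mathcal Rg\rangle$. With $g_{N+1}=L_1\mathcal Rg_N$ and $v_N=\langle\bar g_N\rangle$, this gives
\begin{equation}
v=\sum_{N<10}v_N+\langle g_{10}\rangle.\label{exp}
\end{equation}
The free evolution is Gaussian, so $g_N$ is explicit. For times $t_1>\dots>t_N$ and charges $\sigma_\mu=\pm1$, put $\lambda(t)=\sum_\mu\sigma_\mu G(t_\mu-t)$ and $\lambda_\mu=\lambda(t_\mu)$. By induction,
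\begin{multline}
g_N(y,p,t_N)=\frac{u^N}{2^Ni\gamma}\sum_\sigma\sigma_1\cdots\sigma_N\int dt_1\cdots dt_{N-1}\\
\times\lambda_2\cdots\lambda_N\,
e^{i\lambda_Np-\gamma T\int_{t_N}^\infty\lambda^2dt}\prod_\mu e^{i\sigma_\mu[y+X(t_\mu)]}.\label{gN}
\end{multline}
Averaging over $y$ forces $\sum\sigma_\mu=0$, so $v_N=0$ for odd $N$. Averaging over $p$ extends the integral of $\lambda^2$ to the whole line, where it gives the exponent $E=\sum_{\mu<\nu}\sigma_\mu\sigma_\nu Q(t_\mu-t_\nu)$. Since $\lambda$ vanishes at the latest time, we can drop the time ordering and write
\begin{equation}
v_N=C_N\!\int\!\mathcal A_N\,e^{i\sum\sigma_\mu X(t_\mu)}d^Nt,\label{vN}
\end{equation}
with $\mathcal A_N=e_{N-1}(\lambda_1,\dots,\lambda_N)e^E$. Here the first $N/2$ charges are positive and the rest negative, and the integral is over $\mathbb R^N$ modulo a common shift by $2\pi$. The two constants we need are $C_2=-u^2/(8\pi i\gamma)$ and $C_4=u^4/(128\pi i\gamma)$.

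We call an amplitude \emph{regular} if it is smooth on each closed sector of ordered times, and all its derivatives there decay exponentially in the spread of the times. The amplitudes in Eqs.~(\ref{gN}) and (\ref{vN}) are regular, the former up to powers of $1+p^2$. To see this, consider a gap of length $\tau$ between consecutive times. If the later charges have a nonzero sum, $|\lambda|$ relaxes to a value of at least $1/\gamma$, and the Gaussian factor is $O(e^{-d\tau})$. If their sum is zero, the next factor $\lambda_\mu$ and its derivatives are $O(e^{-\gamma\tau})$.

Two symmetries hold term by term. The shift by $\pi$, combined with $\sigma\to-\sigma$, shows that $v_N$ is odd in $\epsilon$. Moreover $\mathcal A_2=K(t_1-t_2)-K(t_2-t_1)$ is odd under time reversal, so $v_2$ is odd in $\psi$. Hence $v_2$ contributes nothing to $v_c$, at any amplitude, and the lag can move only at fourth order in the potential.

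The second harmonic can be absorbed in a change of time. For small $\epsilon$, the Morse lemma with parameters gives a smooth change $t(s)$ for which $X=a(h_0+h\cos s)$. Here $h$ is half the range of $X/a$, which is even in $\epsilon$, so $h=1+O(\epsilon^2)$. Expanding to first order,
\[
t=s+\epsilon\eta(s)+O(\epsilon^2),\qquad \eta(s)=2\sin(s+\psi).
\]
Let $I(a;\mathcal A)=\int\mathcal A\exp(ia\sum\sigma_\mu\cos s_\mu)\,d^Ns$. Then $v_N=C_NI(ah;\mathcal A_N^\epsilon)$, with the regular amplitude $\mathcal A_N^\epsilon=\mathcal A_N(t(s))\prod t'(s_\mu)$. Taking the odd part in $\epsilon$ gives
\begin{equation}
v_N=C_NI\big(ah;\epsilon\mathcal B_N+O(\epsilon^3)\big),\label{odd}
\end{equation}
where $\mathcal B_N=\sum_\mu\partial_\mu[\eta(s_\mu)\mathcal A_N]$ in each sector. The error term is $\epsilon^3$ times a uniformly regular amplitude.

To estimate these integrals we separate the kicks from the rest. Take a smooth even function $\chi$, supported in $|s|\le2$, with $\sum_n\chi(s-n\pi)=1$. This splits $I$ into cells labelled by integers $n_\mu$. In each cell the variable $s_\mu$ carries $f(s)=\chi(s)e^{ia\cos s}$ or its conjugate, according to the sign of $\sigma_\mu(-1)^{n_\mu}$, centred at $n_\mu\pi$. Exactly,
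\[
f=\kappa\delta+W'',\quad \kappa=\int\! f,\quad W(s)=\int_{|s|}^\infty\!(r-|s|)f(r)\,dr .
\]
Stationary phase gives $\kappa=\sqrt{2\pi/a}\,e^{i\beta}[1+O(1/a)]$, with $\beta=a-\pi/4$. We also have
\begin{equation}
|W'(s)|\le\frac{C}{\sqrt a+a|s|},\qquad |W(s)|\le\frac{C}{a+a^2s^2}.\label{W}
\end{equation}
For $|s|\ge a^{-1/2}$ these follow from one and two integrations by parts, respectively. For smaller $|s|$ they follow from van der Corput's bound $W'=O(a^{-1/2})$. With $\rho=(a^{-1}\ln a)^{1/2}$, we thus have $\|W'\|_\infty=O(\rho)$, $\|W'\|_1=O(\rho^2)$ and $\|W\|_1=O(a^{-3/2})$.

Our first estimate is that \emph{integrating a regular amplitude over $M$ of its variables, with the others held fixed, gives $O(\rho^M)$, uniformly in the fixed variables.} By the exponential decay it suffices to treat one cell, and we use induction on $M$. Integrate by parts in one free variable, using $f=W''$ on each interval delimited by the centre and by the other variables. The boundary terms at the centre and at fixed variables are bounded by $\|W'\|_\infty O(\rho^{M-1})$, and the bulk term by $\|W'\|_1O(\rho^{M-1})$. A boundary term at another free variable contains $W'$ of that variable. Integrating it last gives $\|W'\|_1O(\rho^{M-2})$. This proves the estimate.

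A derivative with respect to $a$ only multiplies the amplitude by $i\sum\sigma_\mu\cos s_\mu$. Equation~(\ref{odd}) therefore yields
\begin{equation}
v_N=\epsilon C_NI(a;\mathcal B_N)+O(\epsilon^3a\rho^N),\label{lin}
\end{equation}
and $v_N=O(\epsilon\rho^N)$. For the remainder in Eq.~(\ref{exp}), the first estimate gives $|g_{10}|\le C\rho^9V$ and $|\partial_\epsilon g_{10}|\le Ca\rho^9V$ for a suitable $r$. At $\epsilon=0$ the remainder vanishes, because $v$ and all $v_N$ do. Equation~(\ref{lip}) then gives
\begin{equation}
\langle g_{10}\rangle=O(\epsilon a\rho^9)=O(\epsilon a^{-3}).\label{rem}
\end{equation}
Since $\mathcal B_N$ is a linear combination of $\sin\psi$ and $\cos\psi$, Eq.~(\ref{fit}) follows. The terms $N\ge6$, and the errors in Eqs.~(\ref{lin}) and (\ref{rem}), fit within the errors of Eqs.~(\ref{vs}) and (\ref{vc}). Here we use $\epsilon^2a=O(a^{-3/5})$ and the fact that $v_2$ is absent from $v_c$. It remains to evaluate $I(a;\mathcal B_2)$ and $I(a;\mathcal B_4)$.

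Our second estimate accounts for the finite duration of a kick. Let $\mathcal A$ be regular and continuous. Let $\Delta_{\mu\nu}$ be the jump of $\partial_\mu\mathcal A$ as $s_\mu$ increases through $s_\nu$, and assume that it is continuous too. \emph{Then the integral over a cell equals}
\begin{equation}
\mathcal A\prod_\mu\kappa_\mu+\sum_{\substack{\mu<\nu\\ n_\mu=n_\nu}}\Delta_{\mu\nu}P_{\mu\nu}\prod_{\zeta\ne\mu,\nu}\kappa_\zeta+O(\rho^{N+2}).\label{cell}
\end{equation}
Here $\mathcal A$ and $\Delta$ are taken at the centre of the cell, subscripts select $f,\kappa,W$ or their conjugates, and $P_{\mu\nu}=\int W_\mu f_\nu+\kappa_\mu W_\nu(0)$. The errors are summable over the cells.

To prove this, replace $f_\mu$ by $\kappa_\mu\delta$ successively for $\mu=1,\dots,N$. Each replacement leaves a term with $W_\mu''$, which we integrate by parts twice. The sectorwise part of $\partial_\mu^2\mathcal A$ contributes $O(\|W\|_1\rho^{N-1})$, by the first estimate. The singular part is $\sum_\nu\Delta_{\mu\nu}\delta(s_\mu-s_\nu)$, where coinciding jumps add because $\Delta$ is continuous.

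For $n_\mu\ne n_\nu$ this part is $O(a^{-2}\rho^{N-2})$, by Eq.~(\ref{W}). For $n_\mu=n_\nu$ it leaves the weight $W_\mu f_\nu$ if $\nu>\mu$, and $\kappa_\nu W_\mu(0)$ if $\nu<\mu$. Both have total mass $O(a^{-3/2})$. Each remaining $f_\zeta$ can now be replaced by $\kappa_\zeta\delta$ after a single integration by parts, which has no boundary terms since $\Delta$ is continuous. This costs $O(a^{-3/2}\|W'\|_1\rho^{N-3})$. Finally, moving $\Delta$ to the centre costs $O(\rho^{N-2}\int|sW|)=O(\rho^{N-2}a^{-2}\ln a)$. Collecting the two terms of each pair gives Eq.~(\ref{cell}).

We only need $P_{\mu\nu}$ for equal charges, where it is $P=\int Wf+\kappa W(0)$ or its conjugate. We have $W(0)\sim e^{ia}/ia$ and $W(s)=W(0)-\kappa|s|/2+\int_0^{|s|}(|s|-r)f\,dr$. Hence $ae^{-ia}W(z/\sqrt a)$ tends to $\Omega_i(z)$, where
\[
\Omega_b(z)=\int_{|z|}^\infty(r-|z|)e^{-br^2/2}dr
\]
is continued from ${\rm Re}\,b>0$. Rotating the contour shows that $|\Omega_b|\le C/(1+z^2)$ for $|b|=1$, ${\rm Re}\,b\ge0$. By dominated convergence, $a^{3/2}e^{-2ia}P$ tends to the value at $b=i$ of
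\[
\tfrac12\iint|z-z'|e^{-b(z^2+z'^2)/2}dz\,dz'=2\sqrt\pi\,b^{-3/2}.
\]
Therefore
\begin{equation}
P=\kappa^2\,\frac{e^{-i\pi/4}}{\sqrt{\pi a}}\,[1+o(1)].\label{P}
\end{equation}
The extra phase $\pi/4$ is what keeps $v_{\rm max}$ away from zero.

Consider first $N=2$. The amplitude $\mathcal A_2$ is continuously differentiable, so there are no jumps, and
\[
\mathcal B_2=(\eta_1'+\eta_2')\mathcal A_2+(\eta_1-\eta_2)K'(|s_1-s_2|),
\]
with $\eta_\mu=\eta(s_\mu)$. The cells with even $n_1-n_2$ cancel, since $\mathcal A_2$ is odd. In the others, $\eta_1'+\eta_2'=0$ and $\eta_1-\eta_2=4(-1)^{n_1}\sin\psi$. Summing over $n_1=0,1$ and all $n_2$,
\[
I(a;\mathcal B_2)=-8\Lambda(\kappa^2-\bar\kappa^2)\sin\psi+O(\rho^4).
\]
As $\sin2\beta=-\cos2a$ and $v_4=O(\epsilon\rho^4)$, this proves Eq.~(\ref{vs}).

For $N=4$ we need the coefficient of $\cos\psi$, so we set $\psi=0$. The first term of Eq.~(\ref{cell}) has a real amplitude and a phase equal to $0$, $\pm2\beta$ or $\pm4\beta$, up to $O(1/a)$. Only its imaginary part survives in $v_4$, and contributes $O(\epsilon a^{-2}|\cos2a|+\epsilon a^{-3})$.

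The exponent $E$ is continuously differentiable, so the jumps of $\mathcal A_4$ come only from the kink of $G$ at zero. They are
\[
\Delta_{\mu\nu}=(\sigma_\mu+\sigma_\nu)\,e_2(\{\lambda_\zeta\}_{\zeta\ne\mu})\,e^E,
\]
which are continuous and vanish for opposite charges. Place the positive pair at $n_1\pi$, and the negative charges at $(n_1+l)\pi$ and $(n_1+n)\pi$. Then $\Delta_{12}=2H_{ln}$.

The change of time preserves the continuity of the amplitude and of its jumps. It multiplies $\Delta_{12}$ by $t'(s_1)\prod t'(s_\zeta)$. To first order in $\epsilon$ it fixes the points $n\pi$, where $t'=1+2\epsilon(-1)^n$. The jump of $\mathcal B_4$ is thus $4(-1)^{n_1}c_{ln}H_{ln}$. The cells $n_1=0$ and $n_1=1$ carry conjugate weights, and the negative pair contributes as much as the positive one. By Eq.~(\ref{P}), the jumps contribute to $v_c$ the amount
\[
\frac{\sqrt\pi\,u^4\epsilon}{2\gamma a^{5/2}}\Big\{\sum_{l,n}c_{ln}H_{ln}\sin\Big[(5-c_{ln})\beta-\frac\pi4\Big]+o(1)\Big\}.
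\]
At $a=a_j$ we have $2\beta=j\pi$, and the sine equals $-(-1)^{j(l+n)}/\sqrt2$. Elsewhere it differs from this by $O(|\cos2a|)$. This proves Eq.~(\ref{vc}).

Statements (i)--(iii) now follow. Choose $\delta$ so small that the last term in Eq.~(\ref{vc}) is less than $|S_j|/2$ inside the windows. There $v_c$ has a fixed sign and is of order $\epsilon a^{-5/2}$. Outside the windows, $|v_s|\ge c\,\epsilon a^{-3/2}$ and $v_c/v_s=O(1/a)$. This gives (i) and the plateaus. Across a window $v_s$ changes sign while $v_c$ does not. Since $\cot(\phi_0-\phi_*)=-v_s/v_c$, the lag makes a half turn in the stated direction.

For the profile, let $\tilde v_s$ be the part of $v_s$ due to $v_2,\dots,v_8$. Apply the same two estimates to the derivative of Eq.~(\ref{odd}) with respect to $a$. They give
\[
\partial_a\tilde v_s=\frac{8u^2\Lambda\epsilon}{\gamma a}[\sin2a+o(1)].
\]
So $\tilde v_s$ has a single zero $a_j^*$ in the window, which Eq.~(\ref{vs}) locates at $a_j+o(a_j^{-1/2})$. Since $v_s-\tilde v_s=O(\epsilon a^{-3})$, Eqs.~(\ref{w}) and (\ref{profile}) follow. Statement (iii) follows from Eqs.~(\ref{vs})--(\ref{fit}), the continuity of $v$, and (i).

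We next examine weak friction, the regime of Ref.~\cite{clr}, by letting $\gamma\to0$ at fixed $T$. The terms of Eq.~(\ref{S}) with $ln\ge0$ sum to $O(1)$. Indeed, with $L=\max(|l|,|n|)$, they are bounded by $CL^2e^{-Q_L}$, and $Q_L\ge cTL$. For the other terms we use
\begin{gather*}
G_{l+n}=G_l+G_n-\gamma G_lG_n,\\
Q_n=\tfrac12TG_n^2+R_n,\qquad R_n=\gamma T\int_0^{n\pi}G^2d\tau,
\end{gather*}
valid for $l,n\ge1$. Their sum becomes
\begin{multline*}
\sum_{l,n\ge1}c_{ln}(-1)^{j(l+n)}e^{-T(G_l-G_n)^2/2-R_l-R_n}\\
\times\left[(G_l-G_n)^2-\gamma G_lG_n(G_l+G_n)\right].
\end{multline*}
Indices above $1/\pi\gamma$ are negligible, since there $R_n\ge cTn/\gamma$. Below that value, $R_n\ge c\gamma Tn^3$ and $|G_l-G_n|\ge\pi|l-n|/e$, so dominated convergence applies. Put $r=l-n$ and $z=\gamma^{1/3}\pi n$. The sum over $n$ becomes an integral, in which $c_{ln}$ averages to $3$:
\begin{multline*}
\gamma^{1/3}S_j\to\frac3\pi\sum_{r\in\mathbb Z}(-1)^{jr}e^{-T\pi^2r^2/2}\\
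\times\int_0^\infty(\pi^2r^2-2z^3)e^{-2Tz^3/3}dz .
\end{multline*}
Integration by parts replaces $2z^3$ by $1/T$. Poisson summation then gives
\begin{equation}
\gamma^{1/3}S_j\to-c_T\Theta_j,\quad \Theta_j=\sum_{\ell\equiv j\ ({\rm mod}\ 2)}\ell^2e^{-\ell^2/2T},
\end{equation}
with $c_T>0$. In the same limit,
\[
\Lambda\to\sum_{n=1,3,\dots}(T\pi^2n^2-1)e^{-T\pi^2n^2/2}=c_T'(\Theta_1-\Theta_0),
\]
with $c_T'>0$. The first form is positive for $T\ge1/\pi^2$. The second is positive for $T\le1/2$, being an alternating sum of decreasing terms. Thus, at every temperature and for all small enough friction, $\Lambda>0$ and $S_0,S_1<0$. The $j$th step is $(-1)^j\pi$, and the lag swings back and forth.

We now consider strong friction, $\gamma\to\infty$ at fixed $d$. Let $q=e^{-\pi d}$ and $r,s\ge1$. Up to exchange of $l$ and $n$, the nonzero limits of $\gamma^2H_{ln}$ are
\[
\begin{array}{ll}
2q^{4r+s}, & (l,n)=\pm(r,r+s),\\
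4q^{4r}, & (l,n)=(-r,-r),\\
-q^{r+s}, & (l,n)=(r,-s),\\
q^r, & (l,n)=(r,0).
\end{array}
\]
They are dominated by $Cq^{|l|+|n|}$. Summing the geometric series with the weights $(\pm1)^{l+n}$ gives $\pm1/\cosh\pi d$, and with the weight $(-1)^n$ gives $2/\cosh2\pi d$. Hence
\begin{equation}
\gamma^2S_j\to\frac{3(-1)^j}{\cosh\pi d}+\frac{4}{\cosh2\pi d},\quad
\gamma\Lambda\to\frac{d}{2\sinh\pi d}.\label{strong}
\end{equation}
The limit of $\gamma^2S_1$ changes sign at
\begin{equation}
\cosh\pi d_c=(2+\sqrt{22})/6,\qquad d_c\simeq0.15 .
\end{equation}
For $d<d_c$ and large friction the lag swings, as before. For $d>d_c$ every step is $-\pi$, so the lag winds without bound, $\phi_0=-2a+O(1)$.

The series for $\Lambda$ and $S_j$ converge locally uniformly for ${\rm Re}\,\gamma>0$ and ${\rm Re}\,d>0$, because $2|l|+2|n|-|l-n|\ge|l|+|n|$. The product $\Lambda S_0S_1$ is therefore analytic, and by Eq.~(\ref{strong}) it is not identically zero. Its zero set is closed and has measure zero, which completes the proof of the main result.

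The strictly overdamped system, $m=0$, behaves differently. Here $a=2kF_0A/\alpha\omega$, $\epsilon=B/2A$ and $\phi_*=\pi/2$, and we put $\bar u=2k^2U_0/\alpha\omega$. The construction above applies with $L_0=d\,\partial_y^2$ and $L_1=\bar u\sin(y+X)\partial_y$. Now $uG$ becomes a step of height $\bar u$, and $Q=d|\tau|$. The amplitudes are discontinuous but still regular, so Eqs.~(\ref{lin}) and (\ref{rem}) hold. Up to $o(\epsilon/a)$, the current is the part of $v_2$ linear in $\epsilon$,
\begin{multline*}
\bar u^2a\epsilon\cos\phi\int_0^\infty e^{-d\tau}\sin\tau\,J_2\Big(2a\sin\frac\tau2\Big)d\tau\\
=4\bar u^2a\epsilon\cos\phi\int_0^1\varphi(s)\,sJ_2(2as)\,ds,
\end{multline*}
where $\varphi(s)=\sinh(2d\arccos s)/\sinh\pi d$. Bessel expressions of this kind are familiar in harmonic mixing \cite{wb,gh}.

Write $\varphi=b\sqrt{1-s^2}+\varphi_1$ with $b=2d/\sinh\pi d$. Then $\varphi_1(1)=\varphi_1'(1)=0$, and $\varphi_1''$ is integrable. With $z=2a$, the first part contributes exactly $b(2z-3\sin z+z\cos z)/z^3$ to the last integral. For the second, use $zJ_2=-(2J_0+zJ_1)'$ and $J_1=-J_0'$ to integrate by parts twice. This gives $[2(1-b)+o(1)]/z^2$. Therefore
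\begin{equation}
v=\frac{2\bar u^2\epsilon}{a}\left[\Big(1+\frac{d\cos2a}{\sinh\pi d}\Big)\cos\phi+o(1)\right].
\end{equation}
Since $d/\sinh\pi d<1/\pi$, the current at any fixed $\phi$ with $\cos\phi\ne0$ keeps its sign for large $a$, at every depth and noise. The disappearance of these reversals in the overdamped limit, reported in Ref.~\cite{clr}, is thus proved in the present regime. The limits $m\to0$ and $a\to\infty$ do not commute.

Some limits of our analysis should be stated. It requires the second harmonic to be weaker than the first, and so does not cover the comparable weights used in Ref.~\cite{clr}. The amplitude beyond which the law sets in depends on $u$, $\gamma$ and $d$, and we have not estimated it. Statements (i)--(iii) are not claimed where $\Lambda S_0S_1=0$, nor for the Hamiltonian system.

In conclusion, we have derived from the Langevin equation the reversal mechanism observed in Ref.~\cite{clr}, for a potential of any depth. At strong driving it produces an unending sequence of reversals. Each is a half turn of the lag over a range of amplitudes of order $a^{-3/2}$, during which $v_{\rm max}$ falls to order $\epsilon a^{-5/2}$ without reaching zero. Friction and noise alone decide whether these half turns alternate or accumulate.

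\begin{thebibliography}{99}
\bibitem{reimann} P. Reimann, Phys. Rep. {\bf 361}, 57 (2002).
\bibitem{rmp} P. H\"anggi and F. Marchesoni, Rev. Mod. Phys. {\bf 81}, 387 (2009).
\bibitem{flach} S. Flach, O. Yevtushenko, and Y. Zolotaryuk, Phys. Rev. Lett. {\bf 84}, 2358 (2000).
\bibitem{yevt} O. Yevtushenko, S. Flach, Y. Zolotaryuk, and A. A. Ovchinnikov, Europhys. Lett. {\bf 54}, 141 (2001).
\bibitem{super} P. Reimann, Phys. Rev. Lett. {\bf 86}, 4992 (2001).
\bibitem{gommers} R. Gommers, S. Bergamini, and F. Renzoni, Phys. Rev. Lett. {\bf 95}, 073003 (2005).
\bibitem{clr} D. Cubero, V. Lebedev, and F. Renzoni, Phys. Rev. E {\bf 82}, 041116 (2010); arXiv:1005.3385.
\bibitem{wick} A. Wickenbrock, D. Cubero, N. A. Abdul Wahab, P. Phoonthong, and F. Renzoni, Phys. Rev. E {\bf 84}, 021127 (2011); arXiv:1112.0766.
\bibitem{cuesta} J. A. Cuesta, N. R. Quintero, and R. Alvarez-Nodarse, Phys. Rev. X {\bf 3}, 041014 (2013); arXiv:1308.0491.
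\bibitem{rel} N. R. Quintero, R. Alvarez-Nodarse, and J. A. Cuesta, J. Phys. A {\bf 44}, 425205 (2011); arXiv:1106.4861.
\bibitem{fz} M. P. A. Fisher and W. Zwerger, Phys. Rev. B {\bf 32}, 6190 (1985).
\bibitem{gsz} R. Graham, M. Schlautmann, and P. Zoller, Phys. Rev. A {\bf 45}, R19 (1992).
\bibitem{hairer} M. Hairer, {\it Convergence of Markov Processes}, lecture notes (2021), hairer.org/notes/Convergence.pdf; M. Hairer and J. C. Mattingly, Progr. Probab. {\bf 63}, 109 (2011); arXiv:0810.2777.
\bibitem{wb} W. Wonneberger and H.-J. Breymayer, Z. Phys. B {\bf 43}, 329 (1981).
\bibitem{gh} I. Goychuk and P. H\"anggi, Europhys. Lett. {\bf 43}, 503 (1998).
\end{thebibliography}

\end{document}
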